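\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{fullpage}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage[colorlinks=true]{hyperref}

\title{\bf A New Philosopher Inequality for Gross Substitutes\\ via Discrete Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ba}{{\bm a}}
\newcommand{\bb}{{\bm b}}
\newcommand{\bq}{{\bm q}}
\newcommand{\bs}{{\bm s}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\bfzero}{\mathbf{0}}
\newcommand{\M}{M$^\natural$}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\E}{\mathbf{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
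\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\maketitle

\begin{abstract}
In online Bayesian allocation, a philosopher inequality compares a polynomial-time policy with the best online policy of unlimited computational power.
For unit-demand buyers, ratios of $1-1/e$ and above are known.
For buyers who may take several items, the known ratios barely exceed the trivial benchmark of $1/2$ inherited from prophet inequalities, because one such buyer makes the availability of items positively correlated.

We give a polynomial-time $(1-1/e-\epsilon)$-approximation of the optimal online policy for arbitrary gross substitutes (\M-concave) valuations, using only value oracles.
The previous ratios were $0.5115$ for the special case of capacitated buyers, and $1/2$ plus a small constant for the whole class.
Our algorithm rounds a relaxation based on the concave closure with two simultaneous guarantees, one on the value of each buyer and one on the rate at which randomly labeled items are consumed.
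The result also covers matroid-constrained buyers and stochastic matching with any number of stages.
\end{abstract}

\section{Introduction}

In \emph{online Bayesian allocation}, a set $E$ of $n$ items is distributed among $T$ buyers who arrive one at a time in a known order.
Independently of the other buyers, buyer $t$ has \emph{type} $k\in\{1,\dots,K\}$ with a known probability $p_{tk}>0$.
Her valuation is then a known monotone function $h_{tk}:2^E\to\bbR_+$ with $h_{tk}(\emptyset)=0$.
When she arrives, we learn her type and irrevocably give her a set of items that are still available.
We want to maximize the expected \emph{welfare}, that is, the sum of the buyers' values.
Ride hailing and Internet advertising are standard examples.

The classical benchmark is a prophet who sees all types in advance.
One can obtain half of the prophet's welfare for submodular and even XOS valuations~\cite{FGL15}, and no policy does better even with one item.
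This bound measures a lack of information, however, and it does not tell us how close an efficient policy can come to the best policy.
Papadimitriou, Pollner, Saberi, and Wajc~\cite{PPSW21} therefore studied the following benchmark.

\begin{definition}[Philosopher inequality]
Let $\OPT$ be the maximum expected welfare of an online policy, with no restriction on its running time.
An \emph{$\alpha$-approximate philosopher inequality} is a polynomial-time online policy whose expected welfare is at least $\alpha\cdot\OPT$.
\end{definition}

For unit-demand buyers, they proved that some constant $\alpha<1$ is PSPACE-hard to achieve, and they achieved $\alpha=0.51$.
Braverman, Derakhshan, and Molina Lovett~\cite{BDM22} raised the ratio to $1-1/e$, and it was later raised to $0.678$~\cite{BDPSW25}.
Much less is known when a buyer may take more than one item.
Braun, Kesselheim, Pollner, and Saberi~\cite{BKPS24} obtained $0.5115$ for \emph{capacitated} buyers, who value a set by the sum of its $c$ largest weights.
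Sun, Tang, and Wang~\cite{STW26} obtained $1/2$ plus a small absolute constant for submodular buyers.
To our knowledge, these are the best bounds for the two classes, and the latter is also the best bound for gross substitutes.

This leaves the question: \emph{does the ratio $1-1/e$ survive when buyers demand many items?}
The analysis of~\cite{BDM22} rests on negative correlation among the items, and this property is now lost.
For example, suppose that the first buyer wants all items with probability $1-1/n$ and none otherwise, and that the second buyer wants any one item.
If the first buyer gets what she wants, then each item remains with probability $1/n$.
Fractionally, this is enough to serve the second buyer in full, but in fact she almost always finds nothing.

\subsection{Our contributions}

We answer the question affirmatively for all \emph{\M-concave} valuations.
These are the concave set functions of discrete convex analysis~\cite{Murota03}, and they are exactly the gross substitutes valuations of Kelso and Crawford~\cite{KC82,FY03}.

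\begin{theorem}\label{thm:main}
Suppose that every $h_{tk}$ is \M-concave and is given by a value oracle.
For every $\epsilon>0$, there is a randomized online policy with expected welfare at least $(1-1/e-\epsilon)\OPT$.
Its running time is polynomial in $n$, $T$, $K$, $1/\epsilon$, and the encoding length of the probabilities and values.
\end{theorem}

The guarantee is proved against the online configuration LP.
Thus the optimal online policy attains at least a $1-1/e$ fraction of this LP for gross substitutes, whereas the fraction can be as small as $1/2$ for XOS valuations~\cite{STW26}.
We do not claim that $1-1/e$ is optimal; for unit-demand buyers, the ratio of~\cite{BDPSW25} is larger.

\paragraph{Applications}
Theorem~\ref{thm:main} improves the ratio for capacitated buyers from $0.5115$ to $1-1/e-\epsilon\approx0.632$, and it allows the capacity to be replaced by any matroid.
Since \M-concavity is preserved when buyers are merged, it also applies when buyers arrive in batches with arbitrary correlation inside each batch.
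These consequences are given in Section~\ref{sec:applications}.

\subsection{Proof technique}

Our proof has some features in common with the approach of Soma and Yoshida~\cite{SY17} to offline submodular maximization, which extends that of Sviridenko, Vondr\'ak, and Ward~\cite{SVW15}.
They split the objective into two parts and pursue a separate guarantee for each part at the same time.
The \M-concave part is relaxed by its concave closure and is rounded by the exchange axiom.
The factor $1-1/e$ of the continuous greedy analysis is paid only on the submodular part.

As in~\cite{SY17}, we relax each \M-concave function, here the valuation of an arriving buyer, by its concave closure.
We then seek a rounding that loses $1-1/e$ in her value while respecting linear bounds on the items she consumes.
The swap rounding of~\cite{SY17} does not apply directly, since we may only use available items, and these are random and positively correlated.
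We overcome this in three steps.

\paragraph{Random labels with an exponential budget}
At the start, each item $i$ draws a uniform label $\by(i)\in[0,1)$, which it keeps forever.
If the relaxation gives a buyer an $\bx(i)$ fraction of item $i$, then we allow her to take the item with probability at most $\bx(i)e^{-z}$, conditioned on $\by(i)=z$.
Hence items with large labels are held in reserve for later buyers.
The only numerical invariant that we maintain is the resulting bound on the availability of each single item, given its own label.

\paragraph{Decomposition into a submodular part and a modular part}
We enforce the budgets by prices that depend on the labels, and the buyer takes her favorite available set.
Her value then splits into a surplus and a payment.
The payment is modular, and by \M-concavity the surplus is a monotone submodular function of the offers that she receives.
We bound the expected surplus from below for \emph{every} choice of prices.
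By duality, some distribution over prices then gives the desired value within the budgets.

\paragraph{Removing one item instead of controlling correlations}
By the exchange axiom, deleting an item from the market can only shrink the set of items left by earlier buyers, and it changes nothing else if that item would have been left too.
We show that these two facts can replace independence in a continuous greedy analysis of the surplus.
The resulting bound is a sum of one term per item, and each term is controlled by our invariant.

\subsection{Related work}

For unit-demand buyers, the intermediate ratios $0.526$ and $0.652$ are due to Saberi and Wajc~\cite{SW21} and to Naor, Srinivasan, and Wajc~\cite{NSW25}.
The constraint that separates online from offline relaxations appears in~\cite{TT22,PPSW21}, and the online configuration LP is from~\cite{STW26}.
Pollner, Saberi, and Wikum~\cite{PSW26} studied rounding for bipartite matching with two stages.

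Several of our tools have earlier sources.
Random labels on the offline items, analyzed by deleting one item, go back to the \textsc{Ranking} algorithm~\cite{KVV90} and its primal-dual analysis~\cite{DJK13}.
The profile $e^{-z}$ is familiar from prophet secretary problems and random-order contention resolution~\cite{EHKS18,LS18}.
There $z$ is an arrival time, whereas our buyers come in a fixed order.
The differential inequality in Section~\ref{subsec:greedy} adapts the one that Calinescu, Chekuri, P\'al, and Vondr\'ak~\cite{CCPV07} used to compare the multilinear extension with the concave closure.
Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ14} used duality to turn a guarantee for all weights into a rounding scheme.
For background on \M-concavity and gross substitutes, see~\cite{Murota03,PaesLeme17}.

\subsection{Organization}

Section~\ref{sec:pre} collects the facts on \M-concave functions that we need, and defines the relaxation and our class of policies.
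Section~\ref{sec:alg} presents the algorithm and proves Theorem~\ref{thm:main}, assuming a lower bound on the surplus.
This bound is proved in Section~\ref{sec:decomposition}.
Section~\ref{sec:applications} contains the applications.

\section{Preliminaries}\label{sec:pre}

We write $[m]=\{1,\dots,m\}$ and identify $E$ with $[n]$.
For $\bq\in\bbR^E$ and $S\subseteq E$, let $\bq(S)=\sum_{i\in S}\bq(i)$.
The operations $\vee$, $\wedge$, and $[\,\cdot\,]^+=\max\{\cdot,0\}$ act coordinatewise.
For a set function $g$, we write $g(e\mid P)=g(P+e)-g(P)$.
For $Y\subseteq[0,1)$, the symbol $|Y|$ denotes Lebesgue measure.

\begin{definition}[\M-concave function]
A function $h:2^E\to\bbR$ is \emph{\M-concave} if, for all $X,Y\subseteq E$ and $i\in X\setminus Y$, the sum $h(X)+h(Y)$ is at most $h(X-i)+h(Y+i)$, or is at most $h(X-i+j)+h(Y+i-j)$ for some $j\in Y\setminus X$.
\end{definition}

Adding a modular function preserves \M-concavity.
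We use the following known facts.

\begin{lemma}[\cite{Murota03,AM02}; see also~\cite{PaesLeme17}]\label{lem:facts}
Let $h:2^E\to\bbR$ be \M-concave.
\begin{enumerate}
\item[(i)] The function $h$ is submodular.
\item[(ii)] For every $X\subseteq E$, a maximizer of $h$ over the subsets of $X$ is found by starting from $\emptyset$ and adding an element of largest marginal value as long as this value is positive.
\item[(iii)] The function $h^*(\bq)=\max_{S\subseteq E}\{h(S)-\bq(S)\}$ satisfies $h^*(\bq)+h^*(\bq')\ge h^*(\bq\vee\bq')+h^*(\bq\wedge\bq')$ for all $\bq,\bq'\in\bbR^E$.
\end{enumerate}
\end{lemma}

The \emph{demand} $D_h(X,\bq)$ is the maximizer of $h(S)-\bq(S)$ over $S\subseteq X$ for which $\sum_{i\in S}2^i$ is smallest.
Equivalently, for all sufficiently small $\tau>0$, it is the unique maximizer over $S\subseteq X$ of the \M-concave function $u(S)=h(S)-\bq(S)-\tau\sum_{i\in S}2^i$.
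By Lemma~\ref{lem:facts}(ii), we can compute it in polynomial time, treating $\tau$ symbolically.
The next lemma is the standard substitutability property.

\begin{lemma}\label{lem:demand}
Let $h$ be \M-concave, fix $\bq$, and write $D(X)=D_h(X,\bq)$.
\begin{enumerate}
\item[(i)] If $X\subseteq X'$, then $X\setminus D(X)\subseteq X'\setminus D(X')$.
\item[(ii)] If $i\in X\setminus D(X)$, then $D(X-i)=D(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) is immediate.
For (i), let $S=D(X)$ and $S'=D(X')$, and suppose that $i\in(X\setminus S)\cap S'$.
Apply the exchange axiom for $u$ to $S'$, $S$, and $i$.
It yields a subset of $X'$ other than $S'$ and a subset of $X$ other than $S$ whose $u$-values sum to at least $u(S')+u(S)$.
This contradicts the uniqueness of the two maximizers.
\end{proof}

\begin{definition}[Concave closure]
For $\bx\in[0,1]^E$, the \emph{concave closure} $\bar h(\bx)$ is the maximum of $\E[h(B)]$ over all random sets $B\subseteq E$ with $\Pr[i\in B]=\bx(i)$ for every $i\in E$.
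\end{definition}

Our relaxation has a vector $\bx_{tk}\in[0,1]^E$ for each buyer and type:
\begin{equation}\label{eq:lp}
\text{maximize}\quad\sum_{t,k}p_{tk}\,\bar h_{tk}(\bx_{tk})
\qquad\text{subject to}\quad
\bx_{tk}\le\ba_t:=\bfone-\sum_{t'<t}\sum_{k'}p_{t'k'}\bx_{t'k'}\quad\text{for all }t,k.
\end{equation}
Let $\LP$ be its optimal value.

\begin{lemma}[cf.~\cite{STW26}]\label{lem:lp}
We have $\LP\ge\OPT$, and an optimal solution of~\eqref{eq:lp} can be found in polynomial time.
\end{lemma}
\begin{proof}
In an optimal online policy, let $\bx_{tk}(i)$ be the probability that buyer $t$ receives $i$, given that her type is $k$.
Her conditional expected value is at most $\bar h_{tk}(\bx_{tk})$.
Item $i$ is available at time $t$ with probability $\ba_t(i)$, and this event is independent of her type.
Hence $\bx_{tk}\le\ba_t$, and so $\LP\ge\OPT$.

With one variable for each triple $(t,k,B)$, the program~\eqref{eq:lp} becomes a linear program with polynomially many constraints besides nonnegativity.
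Separation for its dual amounts to maximizing $h_{tk}(B)-\bq(B)$ for a given $\bq$.
Thus Lemma~\ref{lem:facts}(ii) and the ellipsoid method~\cite{GLS88} solve it.
\end{proof}

Finally, we define our policies.
Fix an integer $L\ge2$ and divide $[0,1)$ into the \emph{cells} $I_\ell=[(\ell-1)/L,\ell/L)$ for $\ell\in[L]$.
Put
\[
\beta_\ell=\Bigl(1-\frac1L\Bigr)^{\ell},\qquad
\theta=\frac1L\sum_{\ell=1}^L\beta_\ell=\Bigl(1-\frac1L\Bigr)\Bigl(1-\Bigl(1-\frac1L\Bigr)^L\Bigr)\ge1-\frac1e-\frac1L .
\]
Note that $\beta_\ell\le e^{-z}$ for all $z\in I_\ell$.
A \emph{price table} is a vector $\pi\in\bbR_+^{E\times[L]}$.
We write $\pi_i(z)=\pi(i,\ell)$ for $z\in I_\ell$.
For $\by\in[0,1)^E$, let $\pi[\by]\in\bbR_+^E$ be the vector with coordinates $\pi_i(\by(i))$.

\begin{definition}[Label policy]
A \emph{label policy} for the first $t-1$ buyers consists of a finite list of price tables for each of these buyers and each type.
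It first draws \emph{labels} $\by\in[0,1)^E$ uniformly at random.
When a buyer with valuation $h$ arrives and the set $X$ is available, it draws a table $\pi$ uniformly and independently from her list, and gives her $D_h(X,\pi[\by])$.

Let $A$ be the set left after these buyers.
For $\ba\in[0,1]^E$ and $\delta\ge0$, the policy \emph{reserves $\ba$ with error $\delta$} if
\begin{equation}\label{eq:reserve}
\Pr[\,i\in A\mid\by(i)\in I_\ell\,]\ge1-(1-\ba(i))\beta_\ell-\delta\qquad(i\in E,\ \ell\in[L]).
\end{equation}
\end{definition}

A label policy uses only the cell of each label; the exact labels appear only in the analysis.
The prices are an internal device of the policy, and they may depend on the buyer's type.

\section{Algorithms}\label{sec:alg}

We obtain Theorem~\ref{thm:main} by extending a label policy one buyer at a time.
The following theorem performs one such step, and it controls value and consumption simultaneously.

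\begin{theorem}\label{thm:simultaneous}
Consider a label policy for buyers with \M-concave valuations that reserves $\ba$ with error $\delta$.
Let $\by$ be its labels and $A$ the set that it leaves.
Let $h$ be a monotone \M-concave function with $h(\emptyset)=0$, let $\bfzero\le\bx\le\ba$, and let $\zeta,\nu\in(0,1)$.
Using $\mathrm{poly}(n,L,1/\zeta,\log(1/\nu))$ simulations of the policy and polynomial additional time, we can compute a list of price tables that has the following property with probability at least $1-\nu$.
If $\pi$ is drawn uniformly from the list, independently of $(A,\by)$, then $S=D_h(A,\pi[\by])$ satisfies
\begin{align}
\E[h(S)]&\ge(\theta-\delta)\,\bar h(\bx)-2\zeta\,h(E),\label{eq:value}\\
\Pr[\,i\in S\mid\by(i)\in I_\ell\,]&\le\beta_\ell\,\bx(i)+2\zeta L\qquad(i\in E,\ \ell\in[L]).\label{eq:consumption}
\end{align}
\end{theorem}

We first derive the main theorem from it.

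\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\epsilon<1/2$.
Set
\[
\epsilon_0=\epsilon/4,\qquad L=\lceil1/\epsilon_0\rceil,\qquad\zeta=\frac{\epsilon_0}{2TL},\qquad\nu=\frac{\epsilon_0}{TK},\qquad\delta_t=2\zeta L(t-1)\le\epsilon_0 .
\]
Solve~\eqref{eq:lp}.
For $t=1,\dots,T$ and each $k$, compute the list of buyer $t$ and type $k$ by applying Theorem~\ref{thm:simultaneous} to $h_{tk}$, $\bx_{tk}$, and the policy already built for the first $t-1$ buyers.
All of this is done before any buyer arrives.
The lists are stored, so that each simulation takes at most $T$ demand computations, and the total time is polynomial.

We claim that, as long as all calls succeed, the policy for the first $t-1$ buyers reserves $\ba_t$ with error $\delta_t$.
This holds for $t=1$ since $\ba_1=\bfone$.
Suppose that it holds for $t$.
The type of buyer $t$ is independent of the labels and of the past.
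By~\eqref{eq:consumption}, conditioned on $\by(i)\in I_\ell$, she takes $i$ with probability at most
\[
\beta_\ell\sum_kp_{tk}\bx_{tk}(i)+2\zeta L=\beta_\ell\bigl(\ba_t(i)-\ba_{t+1}(i)\bigr)+2\zeta L.
\]
Subtracting this from~\eqref{eq:reserve} gives the claim for $t+1$.
In particular, all calls succeed with probability at least $1-TK\nu=1-\epsilon_0$.

Giving all items to buyer $t$ is an online policy, so $\sum_kp_{tk}h_{tk}(E)\le\OPT$ for every $t$.
If all calls succeed, then by~\eqref{eq:value} the expected welfare is at least
\begin{equation}\label{eq:welfare}
(\theta-\epsilon_0)\LP-2\zeta T\cdot\OPT\ge\Bigl(1-\frac1e-2\epsilon_0\Bigr)\LP-\epsilon_0\OPT\ge\Bigl(1-\frac1e-3\epsilon_0\Bigr)\OPT .
\end{equation}
Otherwise the welfare is still nonnegative.
Multiplying by $1-\epsilon_0$ completes the proof.
\end{proof}

\begin{remark}
Letting $\epsilon\to0$ in~\eqref{eq:welfare} shows that $\OPT\ge(1-1/e)\LP$.
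\end{remark}

From now on, we fix the policy, $h$, $\ba$, $\bx$, and $\delta$ as in Theorem~\ref{thm:simultaneous}.

\subsection{Guarantee for a fixed price table}

Define the \emph{budget} $\bb\in\bbR_+^{E\times[L]}$ by $\bb(i,\ell)=\beta_\ell\,\bx(i)/L$.
For a price table $\pi$, let $S_\pi=D_h(A,\pi[\by])$.
Let $\bs_\pi\in\{0,1\}^{E\times[L]}$ indicate the pairs $(i,\ell)$ with $i\in S_\pi$ and $\by(i)\in I_\ell$.
The payment for $S_\pi$ is then $\langle\pi,\bs_\pi\rangle$.
The heart of the proof is the following bound on the surplus, which we prove in Section~\ref{sec:decomposition}.

\begin{lemma}\label{lem:surplus}
For every price table $\pi$, we have
\[
\E\bigl[h(S_\pi)-\langle\pi,\bs_\pi\rangle\bigr]\ge(\theta-\delta)\,\bar h(\bx)-\langle\pi,\bb\rangle .
\]
\end{lemma}

Note that the modular term $\langle\pi,\bb\rangle$ appears with coefficient exactly one.
This lets us use the prices as Lagrange multipliers for the constraint $\E[\bs_\pi]\le\bb$.

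\subsection{Computing the price tables}

If $h(E)=0$, then the list consisting of the all-ones table satisfies Theorem~\ref{thm:simultaneous}.
Otherwise, we scale $h$ and the prices so that $h(E)=1$, and we run the stochastic subgradient method in Algorithm~\ref{alg:prices}.

\begin{algorithm}[ht]
\caption{Price Tables for One Buyer and Type}\label{alg:prices}
\begin{algorithmic}[1]
\STATE Set $\eta:=\zeta/n$, $R:=\bigl\lceil 2\zeta^{-2}\max\{n,\ln((nL+1)/\nu)\}\bigr\rceil$, and $\pi^1:=\bfzero$.
\FOR{$r=1,\dots,R$}
\STATE Simulate the policy with fresh labels, types, and table choices to obtain $(A,\by)$.
\STATE Compute $\bs^r:=\bs_{\pi^r}$ for this outcome.
\STATE Set $\pi^{r+1}:=[\pi^r+\eta(\bs^r-\bb)]^+$.
\ENDFOR
\RETURN $(\pi^1,\dots,\pi^R)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:simultaneous}]
We first prove two bounds that hold for every outcome of the simulations.
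An item with price greater than $h(E)=1$ is never demanded, so all prices stay at most $1+\eta\le2$.
Since $\pi^{R+1}\ge\eta\sum_r(\bs^r-\bb)$, we obtain
\begin{equation}\label{eq:empirical-1}
\frac1R\sum_r\bs^r\le\bb+\frac{2}{\eta R}\bfone\le\bb+\zeta\bfone .
\end{equation}
Next, $\|\bs^r-\bb\|^2\le\|\bs^r\|^2+\|\bb\|^2\le2n$, and hence
$\|\pi^{r+1}\|^2\le\|\pi^r\|^2+2\eta\langle\pi^r,\bs^r-\bb\rangle+2n\eta^2$.
Summing over $r$ and using $\pi^1=\bfzero$ gives
\begin{equation}\label{eq:empirical-2}
\frac1R\sum_r\langle\pi^r,\bs^r-\bb\rangle\ge-n\eta=-\zeta .
\end{equation}

Let $\bar\bs^r$ be the expectation of $\bs_\pi$ over $(A,\by)$ for the fixed table $\pi=\pi^r$.
This is the conditional expectation of $\bs^r$ given the first $r-1$ iterations.
The surplus of a demanded set is nonnegative, so $\langle\pi^r,\bs^r\rangle\in[0,1]$.
Thus $\langle\pi^r,\bs^r-\bar\bs^r\rangle$ and the $nL$ coordinates of $\bar\bs^r-\bs^r$ are martingale differences in $[-1,1]$.
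By Azuma's inequality, the averages over $r$ of these $nL+1$ sequences are all at most $\zeta$, except with probability $(nL+1)e^{-R\zeta^2/2}\le\nu$.
Together with~\eqref{eq:empirical-1} and~\eqref{eq:empirical-2}, this gives
\[
\frac1R\sum_r\bar\bs^r\le\bb+2\zeta\bfone
\qquad\text{and}\qquad
\frac1R\sum_r\langle\pi^r,\bar\bs^r-\bb\rangle\ge-2\zeta .
\]
The first inequality, multiplied by $L$, is~\eqref{eq:consumption}.
By Lemma~\ref{lem:surplus}, the expected value under the fixed table $\pi^r$ is at least $(\theta-\delta)\bar h(\bx)+\langle\pi^r,\bar\bs^r-\bb\rangle$.
Averaging over $r$ and using the second inequality gives~\eqref{eq:value}.
\end{proof}

\section{Decomposition via Prices}\label{sec:decomposition}

In this section, we prove Lemma~\ref{lem:surplus} for a fixed table $\pi$.
We first express the surplus as a submodular function, and we distribute the concave closure among the items.

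An \emph{offer} is a pair $(i,z)\in E\times[0,1)$.
For a finite set $P$ of offers, let $\bq_P(i)$ be the minimum of $h(E)+1$ and all prices $\pi_i(z)$ with $(i,z)\in P$.
Define
\[
g(P)=h^*(\bq_P).
\]
An item priced above $h(E)$ is never demanded.
Therefore $g(\emptyset)=0$, and
\begin{equation}\label{eq:decomposition}
h(S_\pi)=g\bigl(\{(i,\by(i)):i\in A\}\bigr)+\langle\pi,\bs_\pi\rangle .
\end{equation}

\begin{lemma}\label{lem:g}
The function $g$ is monotone and submodular on finite sets of offers.
\end{lemma}
\begin{proof}
Monotonicity holds since $h^*$ is nonincreasing.
Let $P\subseteq P'$ and let $e$ be an offer.
Then $\bq_{P+e}\wedge\bq_{P'}=\bq_{P'+e}$ and $\bq_{P+e}\vee\bq_{P'}\le\bq_P$.
By Lemma~\ref{lem:facts}(iii), $g(P+e)+g(P')\ge g(P)+g(P'+e)$.
\end{proof}

Let $B$ be a random set that attains $\bar h(\bx)$, independent of everything else, and let $E_+=\{i:\bx(i)>0\}$.
For $i\in E_+$, put
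\[
\bw(i)=\E\bigl[h(i\mid B\cap[i-1])\bigm|i\in B\bigr]\ge0 .
\]
Telescoping and the submodularity of $h$ give
\begin{equation}\label{eq:weights}
\sum_{i\in E_+}\bx(i)\bw(i)=\bar h(\bx),
\qquad
\E[h(B\cap U)]\ge\sum_{i\in U}\bx(i)\bw(i)\quad(U\subseteq E_+).
\end{equation}
For $i\in E_+$, let $c_i(z)=[\bw(i)-\pi_i(z)]^+$.
This function is constant on each cell.

\subsection{Removing one item}

Let $\omega$ denote the types of the earlier buyers together with the tables drawn for them.
It is independent of $\by$.
Fix $\omega$ throughout this subsection.
For $X\subseteq E$, let $A(X,\by)$ be the set that these buyers leave if the market initially contains only $X$.
Thus $A=A(E,\by)$, and $A(X,\by)$ depends only on the cells of the labels of the items in $X$.

Write $\by^{i\gets z}$ for $\by$ with its $i$th coordinate replaced by $z$.
For $i\in X$, the \emph{survival set}
\[
\Sigma_i(X,\by)=\{z\in[0,1):i\in A(X,\by^{i\gets z})\}
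\]
is a union of cells, and it does not depend on $\by(i)$.

\begin{lemma}\label{lem:remove}
The following statements hold.
\begin{enumerate}
\item[(i)] If $X\subseteq X'$, then $A(X,\by)\subseteq A(X',\by)$, and $\Sigma_j(X,\by)\subseteq\Sigma_j(X',\by)$ for all $j\in X$.
\item[(ii)] If $i\in A(X,\by)$, then $A(X-i,\by)=A(X,\by)-i$.
\item[(iii)] If $i,j\in A(X,\by)$ are distinct, then $\Sigma_j(X-i,\by)=\Sigma_j(X,\by)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Once $\omega$ and $\by$ are fixed, each buyer faces a fixed price vector.
So (i) and (ii) follow from the corresponding parts of Lemma~\ref{lem:demand}, by induction on the number of buyers.

In (iii), one inclusion follows from (i).
For the other, let $z\in\Sigma_j(X,\by)$ and $\by'=\by^{j\gets z}$.
Item $j$ is left under both $\by$ and $\by'$, so (ii) gives
\[
A(X,\by')-j=A(X-j,\by')=A(X-j,\by)=A(X,\by)-j .
\]
Hence $i\in A(X,\by')$.
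Applying (ii) again, $A(X-i,\by')=A(X,\by')-i$, and this set contains $j$.
That is, $z\in\Sigma_j(X-i,\by)$.
\end{proof}

For $i\in E_+$, order $[0,1)$ by nonincreasing $c_i$, breaking ties by increasing $z$, and call this order $\prec_i$.
The \emph{depth} of an item $i\in A(X,\by)\cap E_+$ is
\[
d_i(X,\by)=\frac{\bigl|\{z\in\Sigma_i(X,\by):z\prec_i\by(i)\}\bigr|}{\bx(i)} .
\]
For $r\ge0$, let
\[
P_r(X,\by)=\{(i,\by(i)):i\in A(X,\by)\cap E_+,\ d_i(X,\by)\ge r\}.
\]
Part (i) of Lemma~\ref{lem:remove} shows that deleting an item can only remove survivors and decrease their depths.
Parts (ii) and (iii) show that deleting a survivor does not affect the other survivors or their depths.
Hence, for all $i$ and $r$,
\begin{align}
P_r(E-i,\by)&\subseteq P_r(E,\by),\label{eq:P-monotone}\\
P_r(E-i,\by)&=P_r(E,\by)\setminus\{(i,\by(i))\}\qquad\text{if }i\in A(E,\by).\label{eq:P-consistent}
\end{align}

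\subsection{A continuous greedy inequality}\label{subsec:greedy}

We now regard $\omega$ and $\by$ as random.
We abbreviate $\Sigma_i=\Sigma_i(E,\by)$, $d_i=d_i(E,\by)$, $P_r=P_r(E,\by)$, and $P_r^{-i}=P_r(E-i,\by)$.
For $\lambda\ge0$, let $Y_{i\lambda}=\{z:c_i(z)>\lambda\}$, which is a deterministic union of cells.
The next lemma bounds the surplus by a sum in which each term involves only one survival set.

\begin{lemma}\label{lem:greedy}
We have
\[
\E[g(P_0)]\ge\sum_{i\in E_+}\bx(i)\int_0^{\bw(i)}\E\Bigl[1-e^{-|\Sigma_i\cap Y_{i\lambda}|/\bx(i)}\Bigr]\,d\lambda .
\]
\end{lemma}
\begin{proof}
Fix $i\in E_+$, and condition on $\omega$ and on all labels except $\by(i)$.
This determines $\Sigma_i$ and the sets $P_r^{-i}$.
Item $i$ survives exactly when $\by(i)\in\Sigma_i$.
The map $\by(i)\mapsto d_i$ is a bijection from $\Sigma_i$ onto $[0,m_i)$, where $m_i=|\Sigma_i|/\bx(i)$, and it is affine with slope $1/\bx(i)$ on each cell.
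Let $z_i(r)$ be its inverse, and put $e_i(r)=(i,z_i(r))$.
While $\by(i)$ ranges over $\Sigma_i$, the other survivors and their depths do not change, by~\eqref{eq:P-consistent}.
Consequently, the depths of the survivors are almost surely distinct.

Insert the offers of $P_s$ in decreasing order of depth.
By~\eqref{eq:P-consistent}, almost surely
\[
g(P_s)=\sum_{i\in A\cap E_+:\ d_i\ge s}g\bigl((i,\by(i))\bigm|P_{d_i}^{-i}\bigr).
\]
In the $i$th term, integrate over $\by(i)$ first and substitute $r=d_i$.
For $G(s)=\E[g(P_s)]$, this gives
\[
G(s)=\int_s^\infty\phi(r)\,dr,
\qquad\text{where}\quad
\phi(r)=\E\Biggl[\,\sum_{i\in E_+:\ r<m_i}\bx(i)\,g\bigl(e_i(r)\bigm|P_r^{-i}\bigr)\Biggr].
\]
The $i$th summand in $\phi(r)$ does not depend on $\by(i)$, so we may take the expectation over the whole pair $(\omega,\by)$.
By~\eqref{eq:P-monotone} and submodularity, replacing each $P_r^{-i}$ by the common set $P_r$ does not increase $\phi(r)$.

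Now fix $r$, $\omega$, and $\by$.
Let $U$ be the set of $i\in E_+$ with $r<m_i$ and $c_i(z_i(r))>0$.
Taking expectations over $B$ alone, we have
\begin{align*}
\sum_{i\in E_+:\ r<m_i}\bx(i)\,g(e_i(r)\mid P_r)
&\ge\E_B\Bigl[\sum_{i\in B\cap U}g(e_i(r)\mid P_r)\Bigr]\\
&\ge\E_B\bigl[g(\{e_i(r):i\in B\cap U\})\bigr]-g(P_r)\\
&\ge\E_B\Bigl[h(B\cap U)-\sum_{i\in B\cap U}\pi_i(z_i(r))\Bigr]-g(P_r)\\
&\ge\sum_{i\in E_+:\ r<m_i}\bx(i)\,c_i(z_i(r))-g(P_r).
\end{align*}
The first two inequalities use Lemma~\ref{lem:g}, the third uses the definition of $g$, and the last uses~\eqref{eq:weights}.
Therefore
\[
\phi(r)+G(r)\ge\E\Biggl[\,\sum_{i\in E_+:\ r<m_i}\bx(i)\,c_i(z_i(r))\Biggr].
\]
Since $\int_0^\infty e^{-r}G(r)\,dr=\int_0^\infty(1-e^{-r})\phi(r)\,dr$, it follows that
\[
G(0)=\int_0^\infty e^{-r}\bigl(\phi(r)+G(r)\bigr)\,dr\ge\sum_{i\in E_+}\bx(i)\,\E\Bigl[\int_0^{m_i}e^{-r}c_i(z_i(r))\,dr\Bigr].
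\]
The set $Y_{i\lambda}$ is an initial segment of $\prec_i$.
Hence $c_i(z_i(r))>\lambda$ holds exactly when $r<|\Sigma_i\cap Y_{i\lambda}|/\bx(i)$.
As $0\le c_i\le\bw(i)$, the inner integral equals $\int_0^{\bw(i)}\bigl(1-e^{-|\Sigma_i\cap Y_{i\lambda}|/\bx(i)}\bigr)\,d\lambda$.
\end{proof}

\subsection{A single-item inequality}

It remains to bound each term.
The exponential profile and the constraint $\bx\le\ba$ enter here.

\begin{lemma}\label{lem:single}
Let $0<x\le a\le1$, and let $\Sigma$ be a random union of cells with $\Pr[z\in\Sigma]\ge1-(1-a)e^{-z}-\delta$ for all $z\in[0,1)$.
Then, for every union of cells $Y$,
\[
\E\bigl[1-e^{-|\Sigma\cap Y|/x}\bigr]\ge\int_Ye^{-z}\,dz-\delta .
\]
\end{lemma}
\begin{proof}
The left-hand side is nonincreasing in $x$, so we may assume $x=a$.
Let $\mu(z)=|Y\cap[z,1)|$.
Define $\kappa(z)=a^{-1}e^{-\mu(z)/a}$ for $z\in Y$, and $\kappa(z)=0$ otherwise.
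Then
\begin{equation}\label{eq:kappa}
\int_u^1\kappa(z)\,dz=1-e^{-\mu(u)/a}\le1\qquad(0\le u<1).
\end{equation}
The same identity for the set $\Sigma\cap Y$ gives
\[
1-e^{-|\Sigma\cap Y|/a}=\int_{\Sigma\cap Y}a^{-1}e^{-|\Sigma\cap Y\cap[z,1)|/a}\,dz\ge\int_\Sigma\kappa(z)\,dz .
\]
Take expectations, and write $1-(1-a)e^{-z}=(1-e^{-z})+ae^{-z}$.
We obtain
\[
\E\bigl[1-e^{-|\Sigma\cap Y|/a}\bigr]\ge\int_0^1\kappa(z)(1-e^{-z})\,dz+\int_Ye^{-z}e^{-\mu(z)/a}\,dz-\delta .
\]
Since $1-e^{-z}=\int_0^ze^{-u}\,du$, equation~\eqref{eq:kappa} shows that the first integral equals
\[
\int_0^1e^{-u}\bigl(1-e^{-\mu(u)/a}\bigr)\,du\ge\int_Ye^{-u}\bigl(1-e^{-\mu(u)/a}\bigr)\,du .
\]
Adding the second integral gives $\int_Ye^{-z}\,dz$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surplus}]
Let $i\in E_+$ and $z\in I_\ell$.
By~\eqref{eq:reserve} and $\beta_\ell\le e^{-z}$,
\[
\Pr[z\in\Sigma_i]=\Pr[\,i\in A\mid\by(i)\in I_\ell\,]\ge1-(1-\ba(i))e^{-z}-\delta .
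\]
Thus Lemma~\ref{lem:single} applies to $\Sigma_i$ with $x=\bx(i)$ and $a=\ba(i)$.
By~\eqref{eq:decomposition} and the monotonicity of $g$, the expected surplus is at least $\E[g(P_0)]$.
Combining Lemmas~\ref{lem:greedy} and~\ref{lem:single} with~\eqref{eq:weights}, we get
\begin{align*}
\E[g(P_0)]
&\ge\sum_{i\in E_+}\bx(i)\int_0^{\bw(i)}\Bigl(\int_{Y_{i\lambda}}e^{-z}\,dz-\delta\Bigr)d\lambda
=\sum_{i\in E_+}\bx(i)\int_0^1e^{-z}c_i(z)\,dz-\delta\,\bar h(\bx)\\
&\ge\sum_{i\in E_+}\sum_{\ell=1}^L\frac{\beta_\ell\,\bx(i)}{L}\bigl(\bw(i)-\pi(i,\ell)\bigr)-\delta\,\bar h(\bx)
=(\theta-\delta)\,\bar h(\bx)-\langle\pi,\bb\rangle .
\end{align*}
The last inequality first uses $c_i\ge0$ and $e^{-z}\ge\beta_\ell$ on $I_\ell$, and then $c_i(z)\ge\bw(i)-\pi(i,\ell)$.
\end{proof}

\section{Applications}\label{sec:applications}

We now apply Theorem~\ref{thm:main} to three settings.
The standard examples and closure properties of \M-concave functions used below can be found in~\cite{Murota03,PaesLeme17}.

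\subsection{Capacitated and matroid-constrained buyers}

Suppose that each type specifies nonnegative item weights and a matroid on $E$.
The buyer must receive an independent set, and she gains its weight.
The maximum weight of an independent subset of $X$ is a monotone \M-concave function of $X$, and the greedy algorithm evaluates it.
We run our policy with these valuations and hand over a maximum-weight independent subset of each allocated set, discarding the rest.

\begin{corollary}
Online Bayesian allocation to buyers with weighted matroid constraints admits a $(1-1/e-\epsilon)$-approximate philosopher inequality.
\end{corollary}

Uniform matroids give the capacitated problem of~\cite{BKPS24}.
The ratio $0.5115$ of that paper also holds in a variant where an allocation may fail at random and return the item.
We do not treat this variant, in which Lemma~\ref{lem:remove}(ii) can fail.

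\subsection{Multi-stage stochastic matching}

Suppose that a batch of buyers with \M-concave valuations $h^1,\dots,h^m$ arrives at each stage.
The batch is drawn from an explicit list of scenarios, independently across stages, so the buyers within a batch may be arbitrarily correlated.
A batch acts as a single buyer with valuation
\[
h(X)=\max\Bigl\{\sum_{j=1}^mh^j(X_j):X_1,\dots,X_m\text{ is a partition of }X\Bigr\}.
\]
This function is \M-concave.
Its value and an optimal partition can be computed in polynomial time by valuated matroid intersection~\cite{Murota96}.

\begin{corollary}
Batched allocation to gross substitutes buyers admits a $(1-1/e-\epsilon)$-approximate philosopher inequality, for any number of stages.
In particular, so does multi-stage stochastic bipartite matching with edge weights.
\end{corollary}

\subsection{Valuations with small $h$-curvature}

Soma and Yoshida~\cite{SY17} measure a monotone submodular function $f$ by the share of it that is \M-concave.
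A decomposition of $f$ with $h$-curvature at most $\gamma$ provides an \M-concave function $h$ with $(1-\gamma)f\le h\le f$.
The function $X\mapsto\max_{Y\subseteq X}h(Y)$ is monotone and \M-concave, it satisfies the same two inequalities, and Lemma~\ref{lem:facts}(ii) evaluates it.
Replacing every valuation by this function decreases $\OPT$ by a factor of at most $1-\gamma$, and it does not increase the welfare of any allocation.

\begin{corollary}
If every valuation is given with a decomposition of $h$-curvature at most $\gamma$, then there is a $\bigl((1-\gamma)(1-1/e)-\epsilon\bigr)$-approximate philosopher inequality.
\end{corollary}

Whether $1-1/e$ is attainable for all monotone submodular valuations remains open.

\begin{thebibliography}{99}
\small

\bibitem{AM02}
L.~M. Ausubel and P.~R. Milgrom, ``Ascending auctions with package bidding,'' \emph{Frontiers of Theoretical Economics}, vol.~1, 2002.

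\bibitem{BKPS24}
A.~Braun, T.~Kesselheim, T.~Pollner, and A.~Saberi, ``Approximating optimum online for capacitated resource allocation,'' in \emph{EC}, 2024.

\bibitem{BDM22}
M.~Braverman, M.~Derakhshan, and A.~Molina Lovett, ``Max-weight online stochastic matching: Improved approximations against the online benchmark,'' in \emph{EC}, 2022.

\bibitem{BDPSW25}
M.~Braverman, M.~Derakhshan, T.~Pollner, A.~Saberi, and D.~Wajc, ``New philosopher inequalities for online Bayesian matching, via pivotal sampling,'' in \emph{SODA}, 2025.

\bibitem{CCPV07}
G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak, ``Maximizing a submodular set function subject to a matroid constraint,'' in \emph{IPCO}, 2007.

\bibitem{CVZ14}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen, ``Submodular function maximization via the multilinear relaxation and contention resolution schemes,'' \emph{SIAM Journal on Computing}, vol.~43, 2014.

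\bibitem{DJK13}
N.~R. Devanur, K.~Jain, and R.~D. Kleinberg, ``Randomized primal-dual analysis of RANKING for online bipartite matching,'' in \emph{SODA}, 2013.

\bibitem{EHKS18}
S.~Ehsani, M.~Hajiaghayi, T.~Kesselheim, and S.~Singla, ``Prophet secretary for combinatorial auctions and matroids,'' in \emph{SODA}, 2018.

\bibitem{FGL15}
M.~Feldman, N.~Gravin, and B.~Lucier, ``Combinatorial auctions via posted prices,'' in \emph{SODA}, 2015.

\bibitem{FY03}
S.~Fujishige and Z.~Yang, ``A note on Kelso and Crawford's gross substitutes condition,'' \emph{Mathematics of Operations Research}, vol.~28, 2003.

\bibitem{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{KVV90}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani, ``An optimal algorithm for on-line bipartite matching,'' in \emph{STOC}, 1990.

\bibitem{KC82}
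A.~S. Kelso and V.~P. Crawford, ``Job matching, coalition formation, and gross substitutes,'' \emph{Econometrica}, vol.~50, 1982.

\bibitem{LS18}
E.~Lee and S.~Singla, ``Optimal online contention resolution schemes via ex-ante prophet inequalities,'' in \emph{ESA}, 2018.

\bibitem{Murota96}
K.~Murota, ``Valuated matroid intersection II: Algorithms,'' \emph{SIAM Journal on Discrete Mathematics}, vol.~9, 1996.

\bibitem{Murota03}
K.~Murota, \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{NSW25}
J.~Naor, A.~Srinivasan, and D.~Wajc, ``Online dependent rounding schemes for bipartite matchings, with applications,'' in \emph{SODA}, 2025.

\bibitem{PaesLeme17}
R.~Paes Leme, ``Gross substitutability: An algorithmic survey,'' \emph{Games and Economic Behavior}, vol.~106, 2017.

\bibitem{PPSW21}
C.~Papadimitriou, T.~Pollner, A.~Saberi, and D.~Wajc, ``Online stochastic max-weight bipartite matching: Beyond prophet inequalities,'' in \emph{EC}, 2021.

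\bibitem{PSW26}
T.~Pollner, A.~Saberi, and A.~Wikum, ``Optimal rounding for two-stage bipartite matching,'' in \emph{SODA}, 2026.

\bibitem{SW21}
A.~Saberi and D.~Wajc, ``The greedy algorithm is not optimal for on-line edge coloring,'' in \emph{ICALP}, 2021.

\bibitem{SY17}
T.~Soma and Y.~Yoshida, ``A new approximation guarantee for monotone submodular function maximization via discrete convexity,'' arXiv preprint, 2017.

\bibitem{STW26}
E.~Sun, Z.~G. Tang, and Y.~Wang, ``Combinatorial philosopher inequalities,'' in \emph{SODA}, 2026.

\bibitem{SVW15}
M.~Sviridenko, J.~Vondr\'ak, and J.~Ward, ``Optimal approximation for submodular and supermodular optimization with bounded curvature,'' in \emph{SODA}, 2015.

\bibitem{TT22}
A.~Torrico and A.~Toriello, ``Dynamic relaxations for online bipartite matching,'' \emph{INFORMS Journal on Computing}, vol.~34, 2022.

\end{thebibliography}
\end{document}
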